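\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the cup product of the Stover surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\v{z}ambi\'c and Roulleau on the
cup product, the Picard number, the Albanese variety and the Lagrangian maps
of the Stover surface. Starting from Stover's description of the surface,
it needs no computer. The kernels of the cup product are read off from four
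eigenvalues, and the holomorphic kernel is given by the cross product of
imaginary octonions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the Deligne--Mostow lattice with weights $(2,2,2,7,11)/12$.
In his study of ball quotients with many automorphisms, Stover \cite{Stover}
found a torsion-free normal subgroup $\Pi\subset\Lambda$ such that the compact
surface $S=\Pi\backslash\BB_2$ satisfies
\[
\Aut(S)=\Lambda/\Pi=U\times\langle\sigma\rangle,
\]
where $U=U_3(3)$ is the simple group of order $6048$ and $\sigma$ has order
$3$. He obtained the following invariants for this \emph{Stover surface}:

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$e(S)$ & $H_1(S,\ZZ)$ & $q$ & $p_g$ & $h^{1,1}$\\
\hline
$63$ & $\ZZ^{14}$ & $7$ & $27$ & $35$\\
\hline
\end{tabular}
\end{center}
\smallskip

Put $V=H^0(S,\Omega_S)$, so that $\overline V=H^1(S,\mathcal O_S)$, and
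consider the cup product maps
\[
\phi^{2,0}:\wedge^2V\to H^0(S,K_S),\qquad
\phi^{1,1}:V\otimes\overline V\to H^1(S,\Omega_S).
\]
A $2$-vector has \emph{rank $r$} if its skew-symmetric matrix has rank $2r$,
and it is \emph{decomposable} if $r=1$. Given a map $p$ from $S$ to an Abelian
fourfold $B$ generated by $p(S)$, one calls $S$ \emph{Lagrangian with respect
to $p$} if $\phi^{2,0}(w_1\wedge w_2+w_3\wedge w_4)=0$ for some basis
$w_1,\dots,w_4$ of $p^*H^0(B,\Omega_B)$. We write $\alpha=e^{2i\pi/3}$ and
$E=\CC/\ZZ[\alpha]$.

\begin{thm}[D\v{z}ambi\'c--Roulleau \cite{DR}]\label{main}
The Stover surface has the following properties.
\begin{enumerate}
\item The map $\phi^{1,1}$ is onto, $\dim\Ker\phi^{1,1}=14$ and
$\dim\Ker\phi^{2,0}=7$.
\item Its Albanese variety is isomorphic to $E^7$, and its Picard number
equals $h^{1,1}$.
\item No element of $\Ker\phi^{2,0}$ is decomposable. Those of rank $2$ form,
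with $0$, a quadric hypersurface of $\Ker\phi^{2,0}$.
\item It is Lagrangian with respect to infinitely many maps to Abelian
fourfolds, counted up to isogeny.
\end{enumerate}
\end{thm}

The proof in \cite{DR}, the only earlier one known to us, rests on three
machine computations. The first finds the two-step nilpotent quotient of
$\Pi$, a subgroup of index $18144$ in $\Lambda$; by a theorem of Sullivan this
gives the rank of the cup product. The second finds the fundamental group of
$S/\sigma$. The third concerns the radicals of two polynomial ideals, in $14$
and $7$ variables.

We replace the first by the remark that the same integrals
$\int_S w_1\wedge w_2\wedge\overline w_3\wedge\overline w_4$ control both
$\phi^{2,0}$ and $\phi^{1,1}$. By symmetry they depend on at most two
parameters, and the value $h^{1,1}=35$ fixes their ratio. The second becomes a
parity argument on fixed points, and the third becomes the formula for a double
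cross product. As in \cite{DR}, we take as known Stover's results above, the
character table of $U$, and generators and relations for $\Lambda$ (three
relations suffice here). We also use the classical action of $U$ on the
octonions.

Several ideas come from \cite{DR}: decomposing the cohomology under $\Aut(S)$,
deducing (2) from the action of $\sigma$ on $V$, and producing Lagrangian maps
from $\QQ(\alpha)$-points of the quadric. Matrices and positivity were used to
study $\Ker\phi^{1,1}$ by Causin and Pirola \cite{CP}. Borisov and Yeung
\cite[\S4]{BY} applied the holomorphic Lefschetz formula to $\sigma$, using its
$63$ fixed points; our argument does not require knowing the fixed locus. The
linear algebra of the cross product is classical, see \cite{SW}.

Part (1) of Theorem \ref{main} is proved in Theorem \ref{cup}, part (2) in
Theorem \ref{alb}, and parts (3) and (4) in Theorem \ref{lag}.

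\section{The group $U_3(3)$ and the one-forms of $S$}

The following facts are in \cite[p.~14]{Atlas}. The non-trivial irreducible
representations of $U$ of dimension at most $7$ are $\chi_2$, of dimension $6$,
and $\chi_3,\chi_4,\chi_5=\overline\chi_4$, of dimension $7$. The group $U$ has
index $2$ in the automorphism group $G_2(2)$ of the integral octonions, and
$\chi_3$ is its action on the imaginary octonions.

Thus $\chi_3$ is given by rational orthogonal matrices preserving the cross
product of $\QQ^7$. We extend this product and the standard scalar product
$(\ ,\ )$ \emph{bilinearly} to $\CC^7$, with standard basis $e_1,\dots,e_7$.
The form $(x\times y,z)$ is alternating, and
$(y\times x)\times x=(x,y)x-(x,x)y$. Hence the matrix $L_x$ of
$y\mapsto y\times x$ is skew-symmetric, has entries $(e_i\times e_j,x)$, and
satisfies
\begin{equation}\label{square}
L_x^2=x\,{}^tx-(x,x)I.
\end{equation}

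We identify a skew-symmetric matrix $(m_{ij})$ with
$\sum_{i<j}m_{ij}\,e_i\wedge e_j$, and take the $e_i\wedge e_j$, $i<j$, to be
orthonormal. Let $\wedge^2_7=\{L_x: x\in\CC^7\}$ and let $\wedge^2_{14}$ be its
orthogonal complement in $\wedge^2\CC^7$. Both are stable under $U$. Put
\[
\psi_{ijkl}=(e_i\times e_j,e_k\times e_l)
-(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),
\]
and for any $7\times7$ matrix $M=(m_{ij})$ put
$\Psi(M)_{kl}=\frac12\sum_{i,j}m_{ij}\psi_{ijkl}$.

\begin{prop}\label{linear}
\textup{(a)} The tensor $\psi$ is alternating. The operator $\Psi$ acts by $0$
on symmetric matrices, by $2$ on $\wedge^2_7$ and by $-1$ on $\wedge^2_{14}$.

\textup{(b)} The representations $\wedge^2_7$, $\wedge^2_{14}$,
$\wedge^2\chi_4$ and $\wedge^2\chi_5$ of $U$ are irreducible.
\end{prop}

\begin{proof}
(a) The $4$-linear form $\psi$ is skew in its first two and in its last two
arguments. By \eqref{square},
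$(x\times y,x\times z)=-(L_x^2y,z)=(x,x)(y,z)-(x,y)(x,z)$, that is,
$\psi(x,y,x,z)=0$. So $\psi$ is alternating, and $\Psi$ kills symmetric
matrices. Since $-\frac12\tr L_x^2=3(x,x)$, the map
$L:\CC^7\to\wedge^2\CC^7$, $x\mapsto L_x$, is $\sqrt3$ times an isometric
embedding. Thus $L\,{}^tL$ is three times the projector onto $\wedge^2_7$. Its
entries are the $(e_i\times e_j,e_k\times e_l)$, so $\Psi=L\,{}^tL-1$ on
$\wedge^2\CC^7$.

(b) The character table and the formula
$\wedge^2\chi(g)=\frac12(\chi(g)^2-\chi(g^2))$ give the values below. A starred
column stands for two mutually inverse classes.
\[
\begin{array}{c|cccccccccc}
\text{order} &1&2&3&3&4^*&4&6&7^*&8^*&12^*\\
\text{elements} &1&63&56&672&126&378&504&1728&1512&1008\\ \hline
\chi_3 &7&-1&-2&1&3&-1&2&0&-1&0\\
\wedge^2\chi_3 &21&-3&3&0&5&1&3&0&-1&-1\\
\chi_4 &7&3&-2&1&-1\mp2i&1&0&0&\pm i&-1\pm i\\
\wedge^2\chi_4 &21&1&3&0&-3\pm2i&-1&1&0&\pm i&\mp i
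\end{array}
\]
The sum $\sum_g|\wedge^2\chi(g)|^2$ is $2\cdot6048$ for $\chi_3$, and $6048$
for $\chi_4$ and $\chi_5$.
\end{proof}

\begin{prop}\label{irr}
The representation of $U$ on $V$ is irreducible.
\end{prop}

\begin{proof}
A reducible $7$-dimensional representation of $U$ has a trivial summand. So
suppose that there is a $U$-invariant form $\omega\ne0$ in $V$. We may take it
to be an eigenvector of $\sigma$. Let $f$ be a primitive of its pull-back to
$\BB_2$. Then $f\circ\lambda=\rho(\lambda)\circ f$ for $\lambda\in\Lambda$,
where $\rho$ is a homomorphism to the group of maps $z\mapsto\varepsilon z+t$
with $\varepsilon^3=1$. That group has no element of order $2$.

By the presentation of Cartwright and Steger
\cite[Theorem 1 and \S1.3]{CKY}, $\Lambda$ is generated by elements $u,v,b$
which satisfy, among other relations,
\[
u^3=v^4=(buvu)^2v=1.
\]
Therefore $\rho(v)=1$, then $\rho(bu^2)=1$, and
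$\rho(\Lambda)=\langle\rho(u)\rangle$ is finite. As $\rho(\Pi)$ consists of
translations, it is trivial. So $f$ descends to $S$ and is constant, a
contradiction.
\end{proof}

\section{The cup product and the Albanese variety of $S$}

\begin{thm}\label{cup}
The $U$-module $V$ is isomorphic to $\chi_3$. Under any such isomorphism,
$\Ker\phi^{2,0}=\wedge^2_7$. The map $\phi^{1,1}$ is onto and its kernel has
dimension $14$.
\end{thm}

\begin{proof}
The Hermitian form
$h(\xi,\eta)=\int_S\phi^{2,0}(\xi)\wedge\overline{\phi^{2,0}(\eta)}$ on
$\wedge^2V$ is $U$-invariant and positive semi-definite, with kernel
$\Ker\phi^{2,0}$. It is not zero. Otherwise the Albanese image of $S$ would be
a curve, necessarily smooth of genus $q=7$ \cite[Chapter V]{Beauville}. The
simple group $U$ would act on it non-trivially, hence faithfully, against the
Hurwitz bound $84\cdot6<6048$.

By Proposition \ref{irr}, $V$ is one of $\chi_3,\chi_4,\chi_5$. Identify $V$
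with $\CC^7$ so that $U$ acts by unitary matrices, using the octonionic model
in the case of $\chi_3$. By Schur's lemma, $h$ is scalar on each irreducible
summand of $\wedge^2V$. By Proposition \ref{linear}, its matrix is therefore
$a+c\Psi$ for some real numbers $a,c$, with $c=0$ in the cases of $\chi_4$ and
$\chi_5$. In other words,
\begin{equation}\label{integrals}
\int_S e_i\wedge e_j\wedge\overline e_k\wedge\overline e_l
=a(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+c\,\psi_{ijkl}.
\end{equation}
All diagonal entries of $h$ equal $a$, so $a>0$.

Now identify a matrix $M=(m_{ik})$ with
$\sum m_{ik}\,e_i\otimes\overline e_k\in V\otimes\overline V$. Exchanging the
two middle factors in \eqref{integrals} and using $\psi_{ijkl}=\psi_{iklj}$, we
get
\[
\int_S\phi^{1,1}(M)\wedge e_j\wedge\overline e_l=T(M)_{lj},
\quad\text{where}\quad T(M)=aM-a\tr(M)I-2c\,\Psi(M).
\]
Hence $\Ker\phi^{1,1}\subset\Ker T$. Proposition \ref{linear}(a) diagonalizes
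$T$:

\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
subspace & $\CC I$ & traceless symmetric & $\wedge^2_7$ & $\wedge^2_{14}$\\
\hline
dimension & $1$ & $27$ & $7$ & $14$\\
\hline
eigenvalue & $-6a$ & $a$ & $a-4c$ & $a+2c$\\
\hline
\end{tabular}
\end{center}
\smallskip

\noindent
But $\dim\Ker\phi^{1,1}\ge49-h^{1,1}=14$. As $a\ne0$, this forces
\[
a+2c=0.
\]
In particular $c\neq0$, so $V\simeq\chi_3$. Next $a-4c=3a\ne0$, so $\Ker T$ has
dimension $14$. Hence so has $\Ker\phi^{1,1}$, and $\phi^{1,1}$ is onto.
Finally, $h$ has the eigenvalue $a+2c=0$ on $\wedge^2_7$ and the eigenvalue
$a-c=3a/2$ on $\wedge^2_{14}$.
\end{proof}

\begin{thm}\label{alb}
The automorphism $\sigma$ acts on $V$ by $\alpha$ or $\alpha^2$. The Albanese
variety of $S$ is $E^7$, and the Picard number of $S$ is $35$.
\end{thm}

\begin{proof}
By Schur's lemma $\sigma$ acts on $V$ by a cube root of unity. Suppose that it
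acts trivially. Then it acts trivially on $H^2(S,\Omega_S)$ by Serre duality,
and on $H^1(S,\Omega_S)$ because $\phi^{1,1}$ is onto.

The curves fixed pointwise by the isometry $\sigma$ are smooth, disjoint and
totally geodesic, and a smooth totally geodesic curve $C$ in a compact ball
quotient has $C^2=1-g(C)<0$ (see \cite{BHH}). If there were any, their sum
would be a $U$-invariant divisor of negative square. But $H^1(S,\Omega_S)^U$ is
the image of the line $(V\otimes\overline V)^U$, so it is spanned by the ample
class $K_S$. The fixed points of $\sigma$ are therefore isolated.

The holomorphic Lefschetz formula for $\Omega_S$ \cite[\S4]{AB} now reads
\[
\sum_{k=0}^2(-1)^k\tr\bigl(\sigma^*|H^k(S,\Omega_S)\bigr)
=\sum_{\sigma(s)=s}\frac{\tr(d\sigma_s)}{\det(1-d\sigma_s)}.
\]
The left side is $7-35+7=-21$. Let $m$ be the number of fixed points where
$d\sigma_s$ is scalar, and $n$ the number where it has eigenvalues
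$\alpha,\alpha^2$. These points contribute $-2/3$ and $-1/3$ respectively, so
$2m+n=63$ and $n$ is odd. The quaternion group
$Q_8\subset SU_2(3)\subset U$ permutes the $n$ points, so it fixes one of them.
Being a finite group of automorphisms, it acts faithfully on the tangent plane
there. It also commutes with $\mathrm{diag}(\alpha,\alpha^2)$, so it is
Abelian, which is absurd.

Thus $\sigma$ acts on $V$ by $\alpha^{\pm1}$. The lattice
$H_1(S,\ZZ)\subset V^*$ is then a module over the principal ideal domain
$\ZZ[\alpha]$, free of rank $7$. A basis of it is a $\CC$-basis of $V^*$, and
so $V^*/H_1(S,\ZZ)\simeq E^7$.

Put $F=\QQ(\alpha)$ and let $V_F\subset V$ be the space of forms with all
periods in $F$. We have just seen that $V=V_F\otimes_F\CC$. Since $\phi^{1,1}$
is onto, $H^{1,1}(S)$ is spanned by classes
$\gamma=\omega\wedge\overline{\omega'}$ with $\omega,\omega'\in V_F$, which lie
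in $H^2(S,F)$. It is therefore spanned by the rational $(1,1)$-classes
$\gamma+\overline\gamma$ and $\sqrt{-3}\,(\gamma-\overline\gamma)$. These are
algebraic by the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\section{Isotropic vectors and Lagrangian maps}

The $F[U]$-modules $V_F$ and $F^7$ have the same character $\chi_3$, so we may
choose the identification $V=\CC^7$ in such a way that $V_F=F^7$. By Theorem
\ref{cup}, $x\mapsto L_x$ is an isomorphism from $\CC^7$ onto
$\Ker\phi^{2,0}$.

\begin{thm}\label{lag}
For $x\ne0$, the $2$-vector $L_x$ has rank $3$ if $(x,x)\ne0$, and rank $2$ if
$(x,x)=0$. The surface $S$ is Lagrangian with respect to infinitely many maps
$S\to E^4$, pairwise distinct up to isogeny.
\end{thm}

\begin{proof}
Write $\rk$ for the rank of a matrix. If $(x,x)\ne0$, then \eqref{square} shows
that $\Ker L_x=\CC x$, so $\rk L_x=6$. Suppose that $(x,x)=0$. Then
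$L_x^2=x\,{}^tx$ has a $6$-dimensional kernel, so $\dim\Ker L_x\ge3$ and
$\rk L_x\le4$. Let $x'\in\CC^7$ have the conjugate coordinates. Then
$(x+x',x+x')=2\sum|x_i|^2\ne0$, so
\[
6=\rk(L_x+L_{x'})\le\rk L_x+\rk L_{x'}=2\rk L_x.
\]
A skew-symmetric matrix has even rank, hence $\rk L_x=4$.

Any $4$-dimensional subspace $W\subset V$ defined over $F$ has a basis of forms
with periods in $\ZZ[\alpha]$. Integrating them gives a map $p_W:S\to E^4$ with
$p_W^*H^0(E^4,\Omega_{E^4})=W$. Its image generates $E^4$ because the four
forms are independent. Composing a map with an isogeny does not change the
space of pulled back forms, so distinct subspaces give maps that are distinct
up to isogeny.

Let $Q\subset\CC^7$ be the cone $(x,x)=0$. For a non-zero $x\in Q(F)$, the
image $W_x$ of the matrix $L_x$ is $4$-dimensional and defined over $F$, and
$L_x=w_1\wedge w_2+w_3\wedge w_4$ for a basis $w_1,\dots,w_4$ of $W_x$. So $S$
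is Lagrangian with respect to $p_{W_x}$. Moreover $x\in W_x$, since
$L_x^2=x\,{}^tx$.

The smooth projective quadric defined by $Q$ contains the $F$-point
$(1:\alpha:\alpha^2:0:0:0:0)$. Projection from that point shows that $Q(F)$ is
Zariski dense in $Q$. As $\dim Q=6$, finitely many $4$-dimensional subspaces
cannot cover $Q(F)$. So there are infinitely many distinct $W_x$.
\end{proof}

\begin{rem}
The complements to Theorem \ref{main} given in \cite[\S4]{DR} also follow. Let
$W\subset\CC^7$ be any $4$-dimensional subspace defined over $\QQ$. Then
$\wedge^2W\cap\Ker\phi^{2,0}$ is defined over $\QQ$, and it is zero because
$\rk L_x=6$ for every non-zero $x\in\QQ^7$. This gives infinitely many maps
$p_W$ with respect to which $S$ is not Lagrangian. Also, only countably many
subspaces of $V$ come from maps to Abelian fourfolds, and a very general
$x\in Q$ lies in none of them. The rank $2$ vector $L_x$ then comes from no
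such map.
\end{rem}

\end{document}
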